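\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{{\mathbb E}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\YY{{\mathbb Y}}
\newcommand\cM{{\mathcal M}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\St{\mathrm{St}}
\newcommand\dd[1]{\frac{d#1}{2\pi\mathbf{i}\,#1}}

\title[Limit shape on rail-yard graphs]{A short proof of the limit shape theorems for perfect matchings on rail-yard graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

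\begin{document}

\begin{abstract}
We give short proofs of Z.~Li's two limit shape theorems for perfect matchings on rail-yard graphs with empty right boundary. For a staircase left boundary, one residue identity gives the exact mean and variance of the Laplace transform of the counting measure. The theorem for a piecewise left boundary is then deduced from the staircase theorem by an injection and a polynomial interpolation. No asymptotic theory of Schur polynomials is used, and both theorems are obtained under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A perfect matching, or dimer covering, pairs off the vertices of a graph along its edges. In the dimer model a covering is sampled with probability proportional to the product of its edge weights. On planar graphs the model is exactly solvable (\cite{Kas,TF}). On large domains the rescaled height function of a random covering concentrates near a deterministic limit shape (\cite{CKP}), which may have frozen regions bounded by algebraic curves (\cite{KO}).

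Rail-yard graphs were introduced in \cite{BBCCR} as a common setting for plane partitions, Aztec diamonds and pyramid partitions. Li \cite{Li} found the limit shape when the right boundary is the empty partition and the left boundary is a staircase partition (\cite[Theorem 3.4]{Li}) or a piecewise partition (\cite[Theorem 4.12]{Li}). Each theorem expresses the limiting moments of the particles on a vertical line by contour integrals. The proofs follow the method of \cite{BG,BL}. A differential operator of order $k$ is applied to a Schur generating function, the result is expanded, the singular terms at coinciding weights are symmetrized, and the leading terms are resummed. The variance needs a second expansion. The piecewise case also needs a coset expansion of Schur polynomials from \cite{Li18}, an estimate that isolates its dominant term, and the asymptotics of normalized Schur polynomials (\cite{GP}, \cite[Theorem 4.2]{BG}).

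In this paper we prove both theorems without these steps. For the staircase, a difference operator gives exact integrals for the mean and the variance of a Laplace transform. They treat all moments at once and are unaffected by coinciding weights, and the only limit to be taken is that of a difference quotient. The piecewise theorem is reduced to the staircase theorem in two steps. An injection shows that the model splits, with high probability, into independent blocks with equal weights. Within a block, expected moments are polynomials in the moments of the boundary, so they are determined by a rich enough family of test boundaries, which we grow from the empty partition. Periodic weights and large gaps in the boundary are not needed, and exponential separation of the weights is relaxed to polynomial separation. The results of \cite{Li} on frozen boundaries are derived there from the two moment formulas; we do not revisit that analysis.

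Several ingredients have precedents. Contour integrals for Macdonald's difference operators are due to Borodin and Corwin \cite{BC}; see \cite{Agg} for the Schur case. For $M=1$, Lemma \ref{l:exact} below is their formula, and we observe that its derivation survives the substitution $u\mapsto u^M$ in the Vandermonde determinant. Difference operators were used for limit shapes with empty boundaries in \cite{Ahn18,LV}, and were applied to general Schur generating functions at equal weights in \cite{Ahn20}. Nonperiodic weights on the Aztec diamond are treated by differential operators in \cite{Zog}. Asymptotic factorization of the generating function into blocks appears in \cite{Li18,Li24}. The idea of identifying universal polynomial formulas on a solvable family was used by Cuenca, Do\l\k{e}ga and Moll \cite{CDM} for Jack-deformed Young diagrams; here it also gives the existence of the limit.

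The paper is arranged as follows. Section \ref{sect:bk} defines the model and computes the law of the partition on a vertical line. Section \ref{sect:sc} treats the staircase boundary; its main result is Theorem \ref{t:sc}. Section \ref{sect:pw} treats the piecewise boundary; its main result is Theorem \ref{t:pw}. Appendix \ref{sect:A} proves two classical facts used in Section \ref{sect:pw}.

\section{Background}\label{sect:bk}

In this section, we set up the model. We quote only the encoding of dimer coverings by partitions and textbook properties of Schur polynomials.

\subsection{Weighted rail-yard graphs}
Write $[l..r]=[l,r]\cap\ZZ$ and $[m]=[1..m]$. Give each \emph{column} $i\in[l..r]$ a type $(a_i,b_i)\in\{L,R\}\times\{+,-\}$ and a weight $x_i\geq0$. The rail-yard graph has vertex set $[2l-1..2r+1]\times(\ZZ+\frac12)$. The vertex $(2i,y)$ is joined to $(2i\pm1,y)$ by edges of weight $1$, and to a third vertex by a diagonal edge of weight $x_i$. That vertex has abscissa $2i-1$ if $a_i=L$ and $2i+1$ if $a_i=R$. Its ordinate is $y+1$ if $b_i=+$ and $y-1$ if $b_i=-$. As in both theorems of \cite{Li}, we assume that no column has type $(R,-)$, and that
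\begin{equation}\label{e:conv}
x_ix_j<1\quad\text{if $i<j$, $i$ has type $(L,+)$ and $j$ has type $(L,-)$.}
\end{equation}
Let $N$ be the number of columns of type $(L,-)$.

\subsection{Dimer coverings and partitions}
Let $\YY_n$ be the set of partitions with at most $n$ nonzero parts, padded with zeros to length $n$. For $\lambda\in\YY_n$ put $|\lambda|=\sum_j\lambda_j$ and $\ell_j=\lambda_j+n-j$. Write $\lambda'$ for the conjugate partition, and $\kappa\prec\lambda$ if $\lambda_1\geq\kappa_1\geq\lambda_2\geq\kappa_2\geq\cdots$. Equivalently, $\lambda'_j-\kappa'_j\in\{0,1\}$ for all $j$.

A dimer covering is a matching with finitely many diagonal edges that covers all vertices off the two boundary lines. A vertex of odd abscissa is a \emph{particle} if it is matched to its left, or is an unmatched vertex of the left boundary. A vertical line \emph{carries} $\lambda$ if its particles have ordinates $\lambda_j-j+\frac12$, $j\geq1$. We require the left boundary to carry a given $\Lambda\in\YY_N$ and the right boundary to carry $\emptyset$. By \cite{BBCCR}, recording the partition $\lambda^{(i)}$ carried at abscissa $2i-1$ identifies these coverings with the sequences $\Lambda=\lambda^{(l)},\ldots,\lambda^{(r+1)}=\emptyset$ in which
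\[
\lambda^{(i)}\succ\lambda^{(i+1)},\qquad \lambda^{(i)}\prec\lambda^{(i+1)},\qquad\text{or}\qquad(\lambda^{(i)})'\prec(\lambda^{(i+1)})',
\]
according as $i$ has type $(L,-)$, $(L,+)$ or $(R,+)$. The weight of the covering is the product of one factor $x_i$ for each box added or removed at column $i$. We assume that the total weight $Z$ is positive, and divide by it to get a probability measure.

\subsection{Schur generating function}
For $u=(u_1,\ldots,u_n)$ let $V(u)=\prod_{i<j}(u_i-u_j)$. The Schur polynomial is $s_\lambda(u)=\det(u_i^{\ell_j})/V(u)$ for $\lambda\in\YY_n$, and is zero for longer partitions. It is also the generating function of semistandard tableaux of shape $\lambda$. The branching and Pieri rules (\cite[Section I.5]{Mac}) read
\begin{gather}
\sum_{\kappa\prec\lambda}y^{|\lambda|-|\kappa|}s_\kappa(u)=s_\lambda(u,y),\label{e:branch}\\
\sum_{\kappa\succ\lambda}y^{|\kappa|-|\lambda|}s_\kappa(u)=\frac{s_\lambda(u)}{\prod_j(1-yu_j)},\qquad
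\sum_{\kappa'\succ\lambda'}y^{|\kappa|-|\lambda|}s_\kappa(u)=s_\lambda(u)\prod_j(1+yu_j).\label{e:pieri}
\end{gather}

Fix $t\in[l..r+1]$. We study the random partition $\lambda=\lambda^{(t)}$. Let $X$ be the list, with multiplicity, of the weights of the $(L,-)$ columns $i\geq t$, and let $n$ be its length. Let $Y$, $A$, $B$ be the lists of the weights of the columns $i<t$ of types $(L,-)$, $(L,+)$, $(R,+)$, respectively. Put
\[
g(z)=\frac{\prod_{\beta\in B}(1+\beta z)}{\prod_{\alpha\in A}(1-\alpha z)},\qquad
S(u)=s_\Lambda(u,Y)\prod_{j=1}^ng(u_j).
\]
For $i<j$ with $b_i=+$ and $b_j=-$, let $z_{ij}=(1-x_ix_j)^{-1}$ if $a_i=L$, and $z_{ij}=1+x_ix_j$ if $a_i=R$. The next lemma is the usual Schur process computation; compare \cite[Lemma 2.8]{Li}.

\begin{lemma}\label{l:law}
We have $Z=s_\Lambda(X,Y)\prod z_{ij}$. Moreover $S=\sum_{\kappa\in\YY_n}c_\kappa s_\kappa$ with $c_\kappa\geq0$, and
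\[
\Pr(\lambda=\kappa)=c_\kappa s_\kappa(X)/S(X).
\]
\end{lemma}

\begin{proof}
Multiply the weight of a sequence $\lambda^{(l)},\ldots,\lambda^{(t)}$ by $s_{\lambda^{(t)}}(u)$, and sum over $\lambda^{(t)},\ldots,\lambda^{(l+1)}$ in this order. By \eqref{e:branch} each $(L,-)$ column appends its weight to the variables, and each other column contributes a product from \eqref{e:pieri}. The sum is $S(u)\prod_{j<t}z_{ij}$. So the sequences ending at $\kappa\in\YY_n$ have total weight proportional to $c_\kappa$. The same summation with no variables $u$, over all columns, gives $Z$. Over the columns $[t..r]$, it shows that the sequences from $\kappa$ to $\emptyset$ have total weight proportional to $s_\kappa(X)$.
\end{proof}

By positivity, the series for $S$ converges absolutely and locally uniformly in the polydisc where $\alpha|u_j|<1$ for all $\alpha\in A$ and $j\in[n]$.

\subsection{Difference operator}
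On symmetric holomorphic functions of $u$ define
\[
\cD_q\Phi(u)=\frac1{V(u)}\sum_{j=1}^n(V\Phi)(u_1,\ldots,qu_j,\ldots,u_n).
\]
The sum is antisymmetric, so the quotient is holomorphic. The determinant formula gives $\cD_qs_\lambda=E_q(\lambda)s_\lambda$, where $E_q(\lambda)=\sum_jq^{\ell_j}$. Since $|E_q(\lambda)|\leq n\max(1,|q|)^{|\lambda|+n}$, for $q,\tilde q$ near $1$ we may apply these operators to the series for $S$ term by term. Thus
\begin{equation}\label{e:obs}
\EE E_q=\frac{\cD_qS(X)}{S(X)},\qquad \EE[E_qE_{\tilde q}]=\frac{\cD_{\tilde q}\cD_qS(X)}{S(X)}.
\end{equation}

\subsection{Counting measure}
From now on the graph, $\Lambda$ and $t$ depend on a parameter $\epsilon\to0$. For $\lambda\in\YY_n$ let
\[
\mu_\lambda=\epsilon\sum_{j=1}^n\delta_{\epsilon\ell_j},\qquad p_k(\lambda)=\int y^k\,\mu_\lambda(dy).
\]
The counting measure $m(\lambda)=\frac1n\sum_j\delta_{\ell_j/n}$ has $k$th moment $p_k(\lambda)/(\epsilon n)^{k+1}$.

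\begin{assumption}\label{a:scale}
The weights are uniformly bounded and $r-l=O(1/\epsilon)$. For each $T\in\{X,Y,A,B\}$ the measure $\epsilon\sum_{x\in T}\delta_x$ converges weakly to a measure $\nu_T$. There are a fixed interval $J=[x_-,x_+]\subset[0,\infty)$ and a fixed $\alpha_+$ with
\[
X\subset J,\qquad A\subset[0,\alpha_+],\qquad \alpha_+x_+<1.
\]
\end{assumption}

We write $\phi=\lim\epsilon n$ and
\[
G(z)=\int\frac{\alpha z}{1-\alpha z}\,\nu_A(d\alpha)+\int\frac{\beta z}{1+\beta z}\,\nu_B(d\beta).
\]

\begin{remark}\label{r:periodic}
In \cite[Assumption 2.9]{Li} the columns form finitely many intervals of macroscopic length, on each of which types and weights follow a fixed periodic pattern. There $(t-l)/(r-l)$ also converges. With $\epsilon=1/(r-l)$, the four measures converge to atomic measures, and $\phi$ is the number denoted $\phi_{p_t,\alpha_t}$ in \cite{Li}. The sets of values occurring in $X$ and $A$ are constant along each of finitely many subsequences. On each of these, the last condition of Assumption \ref{a:scale} follows from \eqref{e:conv}.
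\end{remark}

\section{Limit shape for staircase boundary condition}\label{sect:sc}

In this section, we prove the limit shape theorem for the following left boundary.

\begin{assumption}\label{a:sc}
For a fixed integer $M\geq1$, $\Lambda_j=(M-1)(N-j)$ for all $j\in[N]$. If $M\geq2$, then $x_->0$.
\end{assumption}

The determinant defining $s_\Lambda$ is now a Vandermonde determinant in the $M$th powers of the variables. In particular, for $M\geq2$ two vanishing $(L,-)$ weights would give $Z=0$, so the condition on $x_-$ is automatic in the periodic setting. It also follows that $S$ is a constant multiple of
\begin{equation}\label{e:Sf}
S_f(u):=\frac{V(u_1^M,\ldots,u_n^M)}{V(u)}\prod_{j=1}^nf(u_j),
\end{equation}
with
\begin{equation}\label{e:f}
f(z)=g(z)\prod_{y\in Y}\frac{z^M-y^M}{z-y}.
\end{equation}

\subsection{A residue identity}
All contours are simple, closed and positively oriented. In the first lemma, $f$ need not be the function \eqref{e:f}.

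\begin{lemma}\label{l:res}
Let $f$ be holomorphic and zero-free on a convex domain $U$ on which $z\mapsto z^M$ is injective. Let $q^M\neq1$, and let $C$ be a contour with $C\cup qC\subset U$. For $u_1,\ldots,u_n$ inside $C$,
\begin{equation}\label{e:res}
\cD_qS_f(u)=\frac{M\,S_f(u)}{q^M-1}\oint_C\Biggl(\frac{f(qz)}{f(z)}\prod_{j=1}^n\frac{q^Mz^M-u_j^M}{z^M-u_j^M}-1\Biggr)\dd z.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take the $u_j$ distinct and nonzero. By \eqref{e:Sf},
\[
\frac{\cD_qS_f(u)}{S_f(u)}=\sum_{i=1}^n\frac{f(qu_i)}{f(u_i)}\prod_{j\neq i}\frac{q^Mu_i^M-u_j^M}{u_i^M-u_j^M}.
\]
The pole at $z=u_i$ contributes $(q^M-1)/M$ times the $i$th summand to the integral. There is no other pole, because the bracket vanishes at $0$ if $0$ is inside $C$.
\end{proof}

Return to the function \eqref{e:f}. Let $U$ be the open $3h$-neighborhood of $J$, where $h>0$ is small and independent of $\epsilon$. Then $z\mapsto z^M$ is injective on $U$. The linear factors of $f$, namely $1-\alpha z$, $1+\beta z$ and $z-\omega y$ with $\omega^M=1\neq\omega$, are uniformly bounded away from zero on $U$. Let $C$ and $C'$ be the contours at distance $2h$ and $h$ from $J$. Put
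\[
P(z)=f(z)\prod_{x\in X}(z^M-x^M),\qquad R_q(z)=\frac{P(qz)}{P(z)}.
\]

\begin{lemma}\label{l:exact}
For $q,\tilde q$ in a punctured neighborhood of $1$ that does not depend on $\epsilon$,
\begin{align}
\EE E_q&=\frac M{q^M-1}\oint_C\bigl(R_q(z)-1\bigr)\dd z,\label{e:mean}\\
\EE[E_qE_{\tilde q}]-\EE E_q\,\EE E_{\tilde q}&=\oint_C\oint_{C'}\frac{M^2z^Mw^M\,R_q(z)R_{\tilde q}(w)}{(z^M-\tilde q^Mw^M)(q^Mz^M-w^M)}\dd w\dd z.\label{e:cov}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{e:mean} follows from \eqref{e:obs} and \eqref{e:res}. For \eqref{e:cov}, rewrite \eqref{e:res} as
\[
\cD_qS_f=\frac M{q^M-1}\oint_C\Bigl(\frac{f(qz)}{f(z)}S_{f_z}-S_f\Bigr)\dd z,\qquad
f_z(w)=f(w)\frac{q^Mz^M-w^M}{z^M-w^M}.
\]
For $z\in C$, the function $f_z$ is holomorphic and zero-free within distance $3h/2$ of $J$. Apply $\cD_{\tilde q}$ under the integral, using Lemma \ref{l:res} on $C'$ for $f_z$ and for $f$. At $u=X$ this gives
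\[
\EE[E_qE_{\tilde q}]=\frac{M^2}{(q^M-1)(\tilde q^M-1)}\oint_C\oint_{C'}\bigl(\Delta R_q(z)R_{\tilde q}(w)-R_q(z)-R_{\tilde q}(w)+1\bigr)\dd w\dd z,
\]
where
\[
\Delta=\frac{(q^Mz^M-\tilde q^Mw^M)(z^M-w^M)}{(z^M-\tilde q^Mw^M)(q^Mz^M-w^M)}
=1+\frac{(q^M-1)(\tilde q^M-1)z^Mw^M}{(z^M-\tilde q^Mw^M)(q^Mz^M-w^M)}.
\]
Replacing $\Delta$ by $1$ gives $\EE E_q\,\EE E_{\tilde q}$, and the difference is \eqref{e:cov}.
\end{proof}

\subsection{Limit shape}
By Assumption \ref{a:scale}, $\epsilon zP'(z)/P(z)$ converges, uniformly on compact subsets of $U\setminus J$, to
\begin{equation}\label{e:F}
F(z)=\int\frac{Mz^M}{z^M-x^M}\,\nu_X(dx)+\int\Bigl(\frac{Mz^M}{z^M-y^M}-\frac z{z-y}\Bigr)\nu_Y(dy)+G(z).
\end{equation}

\begin{theorem}\label{t:sc}
Under Assumptions \ref{a:scale} and \ref{a:sc}, for every $k\geq0$,
\begin{equation}\label{e:Mk}
p_k(\lambda)\longrightarrow\cM_k(F):=\frac1{k+1}\oint_CF(z)^{k+1}\dd z
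\end{equation}
in $L^j$ for every $j<\infty$. Hence, if $\phi>0$, then in the same sense
\[
\lim_{\epsilon\to0}\int_\RR y^k\,m(\lambda)(dy)=\frac1{2(k+1)\pi\mathbf i}\oint_C\frac{dz}z\left[\frac{F(z)}\phi\right]^{k+1}.
\]
\end{theorem}

\begin{proof}
Take $q=e^{\epsilon\sigma}$ with $|\sigma|=1$. Uniformly in $\sigma$ and in $z\in C\cup C'$,
\[
R_q(z)=\exp\int_z^{qz}\frac{P'(w)}{P(w)}\,dw\longrightarrow e^{\sigma F(z)}.
\]
So \eqref{e:mean} gives, uniformly in $\sigma$,
\[
\EE[\epsilon E_q]\longrightarrow\mathcal L(\sigma):=\frac1\sigma\oint_C\bigl(e^{\sigma F(z)}-1\bigr)\dd z=\sum_{k\geq0}\cM_k(F)\frac{\sigma^k}{k!}.
\]
The integrand in \eqref{e:cov} stays bounded. Taking $\tilde q=\bar q$, we get $\EE|\epsilon E_q-\EE[\epsilon E_q]|^2=O(\epsilon^2)$. Since $\epsilon E_q=\sum_kp_k(\lambda)\sigma^k/k!$, Parseval's identity yields
\[
\sum_{k\geq0}\frac{\EE|p_k(\lambda)-\cM_k(F)|^2}{(k!)^2}=\int_{|\sigma|=1}\EE|\epsilon E_q-\mathcal L(\sigma)|^2\,\frac{|d\sigma|}{2\pi}\longrightarrow0.
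\]
This is convergence in $L^2$. H\"older's inequality gives $0\leq p_k^j\leq(\epsilon n)^{j-1}p_{kj}$ for integers $j\geq1$. Hence all moments of $p_k$ stay bounded, and the convergence holds in every $L^j$.
\end{proof}

\begin{remark}
In the setting of Remark \ref{r:periodic}, the functions $W_{p_t,\alpha_t}$ and $Q_{p_t,\alpha_t}$ of \cite{Li} satisfy
\[
W(z)=\int\frac{\nu_X(dx)}{z-x},\qquad zQ'(z)=\int\Bigl(\frac{Mz^M}{z^M-y^M}-\frac z{z-y}\Bigr)(\nu_X+\nu_Y)(dy)+G(z).
\]
Thus $F=z(Q'+W)$, and the only poles of $F^{k+1}/z$ inside $C$ are the atoms of $\nu_X$. So Theorem \ref{t:sc} contains \cite[Theorem 3.4]{Li}.
\end{remark}

\section{Limit shape for piecewise boundary condition}\label{sect:pw}

In this section, we deduce the second limit shape theorem from the case $M=1$ of Theorem \ref{t:sc}. Here $\cM_k$ is defined by \eqref{e:Mk} with $C$ a small circle around $1$, and $1^m$ denotes a list of $m$ ones.

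\begin{assumption}\label{a:pw}
The $(L,-)$ weights take the values $\xi_1>\cdots>\xi_I$, where $I$ and $\xi_1>0$ are fixed, and $\xi_{i+1}\leq\varrho\,\xi_i$ for some $\varrho=o(\epsilon^2)$. The value $\xi_i$ occurs $N_i$ times in all and $n_i$ times in $X$, with $\epsilon N_i\to\vartheta_i>0$ and $\epsilon n_i\to\gamma_i$.

The largest part of $\Lambda$ is $O(1/\epsilon)$. When $\Lambda=(\Lambda^1,\ldots,\Lambda^I)$ is cut into consecutive pieces $\Lambda^i\in\YY_{N_i}$, each $\mu_{\Lambda^i}$ converges weakly to a measure $\mu_i$.
\end{assumption}

For a compactly supported measure $\mu$ of mass $\vartheta>0$, let $\St_\mu(x)=\int\mu(dy)/(x-y)$. The map $x\mapsto\exp\St_\mu(x)=1+\vartheta/x+O(x^{-2})$ is invertible near $\infty$. We denote its inverse by $K_\mu$. It has a simple pole at $1$ with residue $\vartheta$.

\subsection{An inequality for Schur functions}
The next lemma is a form of the familiar bound of an irreducible character by the character of a parabolic Verma module. We prove it directly.

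\begin{lemma}\label{l:ineq}
If $\varrho<1$, then $s_\Lambda(X,Y)\leq(1-\varrho)^{-N^2}\prod_{i=1}^Is_{\Lambda^i}(\xi_i1^{N_i})$.
\end{lemma}

\begin{proof}
Let $\pi\in\YY_m$ and $0\leq y<1$. For $\kappa\prec\pi$ put $\hat\kappa=(\pi_1-\kappa_m,\ldots,\pi_1-\kappa_1)$. Then $\hat\kappa\succ\hat\pi$. Inverting the variables in the determinant formula shows that $s_{\hat\kappa}(1^m)=s_\kappa(1^m)$. So \eqref{e:branch} and \eqref{e:pieri} give
\[
s_\pi(1^m,y)=\sum_{\kappa\prec\pi}y^{|\hat\kappa|-|\hat\pi|}s_{\hat\kappa}(1^m)\leq(1-y)^{-m}s_\pi(1^m).
\]
By \eqref{e:branch} and induction on $j$,
\begin{equation}\label{e:add}
s_\pi(1^m,y_1,\ldots,y_j)\leq(1-\varrho)^{-mj}s_\pi(1^m)\qquad\text{for }y_1,\ldots,y_j\in[0,\varrho].
\end{equation}
Now order the variables $(X,Y)$ decreasingly, and cut each semistandard tableau of shape $\Lambda$ into tableaux of shapes $\Lambda^1,\ldots,\Lambda^I$. The entries in row $j$ are at least $j$, so
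\[
s_\Lambda(X,Y)\leq\prod_{i=1}^Is_{\Lambda^i}(\xi_i1^{N_i},\ldots,\xi_I1^{N_I}).
\]
Apply \eqref{e:add} and homogeneity to the factors with $i<I$.
\end{proof}

\subsection{Independent blocks}
Assign each $(L,-)$ column of weight $\xi_i$ to \emph{block} $i$, and assign all columns of sign $+$ to block $1$. The $i$th block model is the dimer model on the columns of block $i$, in their original order, with boundaries $\Lambda^i$ and $\emptyset$. We index its partitions by $[l..r+1]$, keeping them constant across the columns of other blocks. Let $Z_i$ be its total weight, and let $\lambda^i\in\YY_{n_i}$ be its partition at index $t$.

\begin{lemma}\label{l:split}
Under Assumptions \ref{a:scale} and \ref{a:pw} there is an event $\cE$ of probability $1-O(\varrho\epsilon^{-2})$, conditionally on which $\lambda$ is distributed as the concatenation of independent samples $\lambda^1,\ldots,\lambda^I$.
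\end{lemma}

\begin{proof}
Take one covering from each block model, and at every index form the union of the parts of the $I$ partitions. Taking a union adds the conjugate partitions. Only one block moves at each column, and both relations $\kappa\prec\pi$ and $\kappa'\prec\pi'$ survive the addition of a common partition to $\kappa'$ and $\pi'$. So the result is a covering of the full graph, and its weight is the product of the $I$ weights. This map is injective, because the increment of the conjugate partition at a column is the increment in the block that owns the column.

Let $\cE$ be the image. Conditionally on $\cE$ the blocks are independent, and $\Pr(\cE)=Z_1\cdots Z_I/Z$. By Lemmas \ref{l:law} and \ref{l:ineq},
\[
\Pr(\cE)\geq(1-\varrho)^{N^2}\prod_{i,j:\ x_j<\xi_1}z_{ij}^{-1}=1-O(\varrho\epsilon^{-2}),
\]
since the product has $O(\epsilon^{-2})$ factors, each $1+O(\varrho)$.

By interlacing, each of the $n_i$ parts of $\lambda^i$ is at least the last part of $\Lambda^i$. For $i\geq2$ no box is ever added, so each is also at most the first part of $\Lambda^i$. Hence the union at index $t$ is the concatenation.
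\end{proof}

\subsection{The case of equal weights}
For lozenge and domino tilings the following result is known; see \cite{BG,BK}, where it is derived from the asymptotics of normalized Schur polynomials.

\begin{proposition}\label{p:equal}
Suppose that Assumptions \ref{a:scale} and \ref{a:pw} hold with $I=1$, $\xi_1=1$ and $\alpha_+<1$. Drop the block index. For every $k\geq0$,
\[
p_k(\lambda)\longrightarrow\cM_k\Bigl(K_\mu(z)+\frac{(\gamma-\vartheta)z}{z-1}+G(z)\Bigr)\qquad\text{in }L^2.
\]
\end{proposition}

\begin{proof}
For $k=0$ the claim is $\epsilon n\to\gamma$. Fix $k\geq1$ and $e\in\{1,2\}$, and put $d=2k$ and $\mathbf p=(p_1,\ldots,p_d)$. It suffices to show that $\EE[p_k(\lambda)^e]$ tends to the $e$th power of the stated limit.

\emph{Step 1: polynomiality.} Keep the graph fixed and let $\Lambda$ range over $\YY_N$. Write $\chi_\kappa=s_\kappa/s_\kappa(1^m)$ for $\kappa\in\YY_m$. By Lemma \ref{l:law},
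\[
\EE_\Lambda\,\chi_\lambda(u)=\chi_\Lambda(u,1^{N-n})\prod_{j=1}^n\frac{g(u_j)}{g(1)}.
\]
The series on the left converges uniformly near $1^n$, so we may compare Taylor coefficients there. By Lemma \ref{l:binom}, the expectation of a symmetric polynomial of degree at most $d$ in the $\ell_j$ is a symmetric polynomial of degree at most $d$ in the numbers $\Lambda_j+N-j$. Hence there is a polynomial $\Psi_\epsilon$ in $d$ variables, of degree at most $d$, with
\begin{equation}\label{e:poly}
\EE_\Lambda[p_k(\lambda)^e]=\Psi_\epsilon(\mathbf p(\Lambda))\qquad\text{for all }\Lambda\in\YY_N.
\end{equation}

\emph{Step 2: test boundaries.} For $\tau\in\RR^d$ put $H_\tau(z)=\sum_{j=1}^d\tau_j\frac{jz}{1+jz}$, and
\[
\mathbf a(\tau)=\Bigl(\cM_j\Bigl(\frac{\vartheta z}{z-1}+H_\tau\Bigr)\Bigr)_{j\in[d]},\qquad
b(\tau)=\cM_k\Bigl(\frac{\gamma z}{z-1}+H_\tau+G\Bigr).
\]
The numerator of $H_\tau(z)/z$ has degree less than $d$, so $H_\tau$ vanishes to order $d$ at $1$ only if $\tau=0$. Thus the first $d$ Taylor coefficients of $H_\tau$ at $1$ are linear coordinates on $\RR^d$. By Lemma \ref{l:inv}(1), $\mathbf a$ and $b$ are polynomial maps, and $\mathbf a$ is a homeomorphism of $\RR^d$.

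For $\tau\in(0,\infty)^d$, extend the graph to the left by $\lfloor\tau_j/\epsilon\rfloor$ columns of type $(R,+)$ and weight $j$, for each $j\in[d]$. Put $\emptyset$ on the new left boundary. The old left boundary now carries a random $\Lambda^\tau\in\YY_N$. Given $\Lambda^\tau$, the covering to its right follows the original model with that boundary. Theorem \ref{t:sc} with $M=1$, applied to the extended graph at the indices $l$ and $t$, gives $\mathbf p(\Lambda^\tau)\to\mathbf a(\tau)$ and $p_k(\lambda)\to b(\tau)$ in every $L^j$. In particular, by \eqref{e:poly},
\begin{equation}\label{e:test}
\EE\,\Psi_\epsilon(\mathbf p(\Lambda^\tau))\longrightarrow b(\tau)^e.
\end{equation}

\emph{Step 3: interpolation.} Write $\Psi_\epsilon=\sum_{j=1}^D\psi_{\epsilon,j}w_j$, where $w_1,\ldots,w_D$ are the monomials of degree at most $d$. They are linearly independent on the open set $\mathbf a((0,\infty)^d)$. So there are $\tau^1,\ldots,\tau^D\in(0,\infty)^d$ for which the matrix $\bigl(w_j(\mathbf a(\tau^i))\bigr)_{i,j}$ is invertible. The matrices $\bigl(\EE\,w_j(\mathbf p(\Lambda^{\tau^i}))\bigr)_{i,j}$ converge to it, and their products with the vectors $(\psi_{\epsilon,j})_j$ converge by \eqref{e:test}. Therefore $\Psi_\epsilon$ converges coefficientwise to a polynomial $\Psi$. Now \eqref{e:test} gives
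\[
\Psi(\mathbf a(\tau))=b(\tau)^e
\]
on $(0,\infty)^d$. Both sides are polynomials, so this holds on $\RR^d$.

Finally choose $\tau\in\RR^d$ so that $H_\tau$ and $K_\mu(z)-\vartheta z/(z-1)$ have the same first $d$ Taylor coefficients at $1$. By Lemma \ref{l:inv}, $\mathbf a(\tau)$ lists the moments of $\mu$ of orders $1,\ldots,d$, and $b(\tau)$ is the stated limit. For the given boundaries we have $\mathbf p(\Lambda)\to\mathbf a(\tau)$, so \eqref{e:poly} tends to $b(\tau)^e$.
\end{proof}

\subsection{Limit shape}
For $i\in[I]$ put $\eta_i=\sum_{j>i}\gamma_j$ and
\[
F_i(z)=K_{\mu_i}(z)+\frac{(\gamma_i-\vartheta_i)z}{z-1}+\eta_i+\mathbf 1_{\{i=1\}}\,G(\xi_1z).
\]

\begin{theorem}\label{t:pw}
Suppose that Assumptions \ref{a:scale} and \ref{a:pw} hold and $\phi>0$. For every $k\geq0$,
\[
\lim_{\epsilon\to0}\int_\RR y^k\,m(\lambda)(dy)=\frac1{2(k+1)\pi\mathbf i}\sum_{i:\,\gamma_i>0}\oint\frac{dz}z\left[\frac{F_i(z)}\phi\right]^{k+1}
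\]
in probability, where the contour is a small circle around $1$. If $\varrho$ decays faster than every power of $\epsilon$, the convergence also holds in $L^2$.
\end{theorem}

\begin{proof}
A block with $n_i=0$ for all $\epsilon$ has no parts at index $t$ and can be ignored. In any other block, divide the $(L,-)$ weights by $\xi_i$ and multiply the remaining weights by $\xi_i$. This multiplies the weight of every covering by $\xi_i^{-|\Lambda^i|}$, so the law is unchanged. (If $\xi_I=0$, then $Z>0$ forces $\Lambda^I=\emptyset$, and we may simply replace $\xi_I$ by $1$ in that block.) Proposition \ref{p:equal} now applies; for block $1$, note that $n_1>0$ implies $\alpha_+\xi_1<1$. We obtain $p_j(\lambda^i)\to\cM_j(F_i-\eta_i)$ in $L^2$ for every $j$. These limits vanish if $\gamma_i=0$, since $F_i$ is then holomorphic at $1$.

In the concatenation, the measure $\mu_{\lambda^i}$ is translated by $\epsilon\sum_{j>i}n_j\to\eta_i$. Its contribution to $p_k(\lambda)$ therefore tends to
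\[
\sum_{j=0}^k\binom kj\eta_i^{k-j}\cM_j(F_i-\eta_i)=\oint\frac{F_i(z)^{k+1}-\eta_i^{k+1}}{k+1}\dd z=\cM_k(F_i).
\]
By Lemma \ref{l:split}, the asserted limit holds in $L^2$ conditionally on $\cE$, and hence in probability.

For the last assertion fix $y>1$ with $y\alpha_+x_+<1$. By Lemma \ref{l:law},
\[
\EE\,y^{|\lambda|}=\frac{S(yX)}{S(X)}\leq y^{|\Lambda|}\prod_{x\in X}\frac{g(yx)}{g(x)}=e^{O(\epsilon^{-2})}.
\]
By Markov's inequality, every moment of $|\lambda|$ grows at most polynomially in $1/\epsilon$, and so does $\EE[p_k(\lambda)^4]$. By the Cauchy--Schwarz inequality, the complement of $\cE$ contributes $o(1)$ to the $L^2$ error.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.12]{Li} give Assumption \ref{a:pw} with $\epsilon=1/(r-l)$ and $\varrho$ exponentially small in $1/\epsilon$. Assumption \ref{a:scale} holds as in Remark \ref{r:periodic}, with $J=[0,\xi_1]$ if $\xi_1$ occurs in $X$, and with a short interval $[0,x_+]$ otherwise.

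To compare the formulas, put $\zeta_i=\sum_{j>i}\vartheta_j$. In the notation of \cite{Li}, $\vartheta_i=\rho\theta_i$, and $\mathbf m_i$ is the limiting counting measure of $\Lambda^i$ after $\sum_{j>i}N_j$ is added to each part. Hence $K_{\mu_i}=\vartheta_iK_{\mathbf m_i}-\zeta_i$. The definitions of the functions $H_{\mathbf m_i}$, $Q_i$, $R_{p_t,\alpha_t,i}$ and $U_{p_t,\alpha_t,i}$ there give
\begin{align*}
zH_{\mathbf m_i}'(z)&=K_{\mathbf m_i}(z)-\frac z{z-1},& zQ_i'(z)&=\vartheta_izH_{\mathbf m_i}'(z)-\zeta_i,\\
zR_i'(z)&=\mathbf 1_{\{i=1\}}G(\xi_1z),& U_i(z)&=\frac{\gamma_iz}{z-1}+\eta_i.
\end{align*}
Thus $F_i=z(Q_i'+R_i')+U_i$. Any term with $\gamma_i=0$ in the sum of \cite{Li} vanishes. So Theorem \ref{t:pw} contains \cite[Theorem 4.12]{Li}.
\end{remark}

\appendix
\section{Technical results}\label{sect:A}

The first lemma comes from the binomial formula for Schur polynomials (\cite[Section I.3]{Mac}, \cite{OO}). The second is a form of Lagrange inversion.

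\begin{lemma}\label{l:binom}
As functions of $\lambda\in\YY_n$, the Taylor coefficients of order at most $d$ of $s_\lambda(u)/s_\lambda(1^n)$ at $u=1^n$ span the space of symmetric polynomials of degree at most $d$ in $\ell_1,\ldots,\ell_n$.
\end{lemma}

\begin{proof}
Expanding $\det\bigl((1+v_i)^{\ell_j}\bigr)$ by the Cauchy--Binet formula gives
\[
\frac{s_\lambda(1+v_1,\ldots,1+v_n)}{s_\lambda(1^n)}=\sum_{\kappa\in\YY_n}B_\kappa(\ell)s_\kappa(v),\qquad
B_\kappa(\ell)=\frac{\det\Bigl(\binom{\ell_i}{\kappa_j+n-j}\Bigr)}{\det\Bigl(\binom{\ell_i}{n-j}\Bigr)}.
\]
The Taylor coefficients in question have the same span as the $B_\kappa$ with $|\kappa|\leq d$. The denominator of $B_\kappa$ is a nonzero multiple of $V(\ell)$. So $B_\kappa$ is a symmetric polynomial whose top homogeneous part is a nonzero multiple of $s_\kappa(\ell)$. The Schur polynomials form a basis of the symmetric polynomials, and the lemma follows.
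\end{proof}

\begin{lemma}\label{l:inv}
Let $j\geq1$, and let the contour in $\cM_j$ be a small circle around $1$.
\begin{enumerate}
\item If $H(z)=\sum_{i\geq1}c_i(z-1)^{i-1}$, then $\cM_j\bigl(\frac{\vartheta z}{z-1}+H\bigr)$ equals $\vartheta^jc_j$ plus a polynomial in $\vartheta,c_1,\ldots,c_{j-1}$.
\item If $\mu$ is a compactly supported measure of positive mass, then $\cM_j(K_\mu)=\int y^j\mu(dy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=1+v$, the quantity in (1) is the coefficient of $v^j$ in
\[
\frac{\bigl(\vartheta(1+v)+c_1v+c_2v^2+\cdots\bigr)^{j+1}}{(j+1)(1+v)},
\]
which has the stated form. For (2), substitute $z=\exp\St_\mu(x)$. This turns the small circle into a large contour and reverses its orientation. Integrating by parts,
\[
\cM_j(K_\mu)=-\frac1{2\pi\mathbf i}\oint\frac{x^{j+1}}{j+1}\St_\mu'(x)\,dx=\frac1{2\pi\mathbf i}\oint x^j\,\St_\mu(x)\,dx=\int y^j\mu(dy).\qedhere
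\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} A.~Aggarwal, \emph{Correlation functions of the Schur process through Macdonald difference operators}, arXiv:1401.6979.

\bibitem{Ahn18} A.~Ahn, \emph{Global universality of Macdonald plane partitions}, arXiv:1809.02698.

\bibitem{Ahn20} A.~Ahn, \emph{Airy point process via supersymmetric lifts}, arXiv:2009.06839.

\bibitem{BC} A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem{BBCCR} C.~Boutillier, J.~Bouttier, G.~Chapuy, S.~Corteel and S.~Ramassamy, \emph{Dimers on rail yard graphs}, Ann. Inst. Henri Poincar\'e Comb. Phys. Interact. \textbf{4} (2017), 479--539.

\bibitem{BL} C.~Boutillier and Z.~Li, \emph{Limit shape and height fluctuations of random perfect matchings on square-hexagon lattices}, arXiv:1709.09801.

\bibitem{BG} A.~Bufetov and V.~Gorin, \emph{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. \textbf{25} (2015), 763--814.

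\bibitem{BK} A.~Bufetov and A.~Knizel, \emph{Asymptotics of random domino tilings of rectangular Aztec diamonds}, arXiv:1604.01491.

\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. \textbf{14} (2001), 297--346.

\bibitem{CDM} C.~Cuenca, M.~Do\l\k{e}ga and A.~Moll, \emph{Universality of global asymptotics of Jack-deformed random Young diagrams at varying temperatures}, arXiv:2304.04089.

\bibitem{GP} V.~Gorin and G.~Panova, \emph{Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory}, Ann. Probab. \textbf{43} (2015), 3052--3132.

\bibitem{Kas} P.~W.~Kasteleyn, \emph{The statistics of dimers on a lattice. I}, Physica \textbf{27} (1961), 1209--1225.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. \textbf{199} (2007), 263--302.

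\bibitem{Li18} Z.~Li, \emph{Schur function at general points and limit shape of perfect matchings on contracting square hexagon lattices with piecewise boundary conditions}, arXiv:1807.06175.

\bibitem{Li} Z.~Li, \emph{Limit shape of perfect matchings on rail-yard graphs}, arXiv:2110.11351.

\bibitem{Li24} Z.~Li, \emph{Independent GUE minor processes of perfect matchings on rail-yard graphs}, arXiv:2407.14626.

\bibitem{LV} Z.~Li and M.~Vuleti\'c, \emph{Asymptotics of pure dimer coverings on rail-yard graphs}, arXiv:2110.11393.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{OO} A.~Okounkov and G.~Olshanski, \emph{Shifted Schur functions}, St. Petersburg Math. J. \textbf{9} (1998), 239--300.

\bibitem{TF} H.~N.~V.~Temperley and M.~E.~Fisher, \emph{Dimer problem in statistical mechanics---an exact result}, Philos. Mag. \textbf{6} (1961), 1061--1063.

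\bibitem{Zog} P.~Zografos, \emph{Quenched and annealed CLTs for the one-periodic Aztec diamond in random environment}, arXiv:2510.11846.

\end{thebibliography}

\end{document}
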